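# One partition suffices: a short proof of the Laptev–Solomyak theorem on radial potentials in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laptev and Solomyak characterized the radial potentials $V\ge0$ on $\mathbb R^2$ for which $-\Delta-\alpha V$ has $O(\alpha)$ negative eigenvalues. We give a short proof of their theorem, with an explicit constant. One partition of the line and one rule treat all angular momenta together. The only tools are Parseval's identity, the Cauchy–Schwarz inequality and the classical Hardy inequality. We also deduce their criterion for the Weyl law.

## 1. The theorem, and what is new

Let $V(x)=F(|x|)\ge0$ be measurable on $\mathbb R^2$. Let $N(V)$ be the supremum of the dimensions of the subspaces of $H^1(\mathbb R^2)$ whose nonzero elements satisfy
$$\int|\nabla u|^2dx<\int V|u|^2dx,$$
where the right side may be infinite. By the variational principle, $N(V)$ is the total multiplicity of the negative spectrum of $-\Delta-V$ whenever the form of this operator is closed and bounded below on $H^1$. Section 5 checks that this is so under the condition of the theorem.

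Put
$$G(t)=e^{2t}F(e^t),\qquad J=\int_{\mathbb R}G\,dt=\int_0^\infty rF(r)\,dr=\frac1{2\pi}\int V\,dx .$$
Let $E_0=\{|t|<1\}$ and $E_k=\{e^{k-1}\le|t|<e^k\}$ for $k\ge1$. Define
$$\zeta_0=\int_{E_0}G\,dt,\qquad \zeta_k=\int_{E_k}|t|\,G\,dt\quad(k\ge1),$$
$$\nu(s)=\#\{k\ge0:\zeta_k>s\},\qquad \|\zeta\|_{1,\infty}=\sup_{s>0}s\,\nu(s).$$
Each $\zeta_k$ is at most $\|\zeta\|_{1,\infty}$. We also have
$$\int_{E_k}G\le e^{1-k}\zeta_k\quad(k\ge0),\qquad\text{and hence}\qquad J\le\frac{e^2}{e-1}\,\|\zeta\|_{1,\infty}.\tag{1}$$

**Theorem 1.** *We have $N(\alpha V)=O(\alpha)$ as $\alpha\to\infty$ if and only if $V\in L^1(\mathbb R^2)$ and $\|\zeta\|_{1,\infty}<\infty$. In that case, for every $\alpha>0$,*
$$N(\alpha V)\le1+1800\,\alpha\|\zeta\|_{1,\infty}.$$
*In particular, $N(\alpha V)\le 1+\alpha\big(J+C\|\zeta\|_{1,\infty}\big)$ with $C$ independent of $F$.*

Apart from the explicit constant, this is the main theorem of Laptev and Solomyak [LS, Theorem 1.1]. The factor $e^{2|t|}$ in their statement is a misprint for $e^{2t}$, which is what their proof uses.

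### Previous proofs

The theorem followed bounds for radial potentials by Laptev [L] and by Chadan, Khuri, Martin and Wu [CKMW]. The proof in [LS] uses the Birman–Schwinger principle and two separate substantial results.

* For angular momentum $m=0$, it uses the weak trace-class criterion of Birman and Laptev [BL], which rests on real interpolation. See also [So1, So2].
* For $m\ne0$, it uses the endpoint Lieb–Thirring inequality in one dimension. This is due to Weidl [W], and with the sharp constant to Hundertmark, Lieb and Thomas [HLT].

The simplest earlier route I know replaces the first input by the Birman–Solomyak argument in the explicit form given by Shargorodsky [Sh, §5]. That argument combines Hardy's inequality, bracketing on dyadic blocks, an approximation lemma within each block, a weighted Sobolev inequality for blocks of small mass, and a separate treatment of the central block. The endpoint Lieb–Thirring inequality must then be proved in addition, by Neumann bracketing and a Green function estimate [W] or by operator majorization [HLT].

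### What is new

The new observation is that the partition Weidl used for the Lieb–Thirring inequality, taken with a small enough constant, also settles the case $m=0$. A single local inequality, (6) below, and a single rule for imposing vanishing conditions then replace both inputs. The blocks $E_k$ enter the upper bound only when those conditions are counted. No Birman–Schwinger operator, operator ideal, interpolation or Lieb–Thirring inequality is used.

Several ingredients are borrowed. The partition is from [W]. The use of Hardy's inequality for $m=0$ and the square-root count belong to the Birman–Solomyak method. The test functions of Section 3 are standard (compare [BL, Sh]), as is the approximation argument of Section 6.

The constant 1800 is not optimized. The sharp intermediate bound for $m\ne0$ in [LS, Lemma 4.1] is not needed, because of (1), and is not reproved.

### Notation

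For $u\in H^1(\mathbb R^2)$ write
$$u(e^t\cos\theta,e^t\sin\theta)=\sum_{m\in\mathbb Z}w_m(t)e^{im\theta}.$$
The $w_m$ are locally absolutely continuous, and each map $u\mapsto w_m(t)$ is a continuous linear functional on $H^1$. Parseval's identity gives
$$\int|\nabla u|^2dx=2\pi\sum_m\mathcal E_m[w_m],\qquad \int V|u|^2dx=2\pi\sum_m\int_{\mathbb R} G|w_m|^2dt,\tag{2}$$
where
$$\mathcal E_m[w]=\int_{\mathbb R}\big(|w'|^2+m^2|w|^2\big)dt.$$

Define $N_0$ and $N_\perp$ in the same way as $N$, using only radial functions for $N_0$ and only functions with $w_0\equiv0$ for $N_\perp$.

## 2. The upper bound

**Proposition 2.** *Let $J<\infty$ and put $S(\alpha)=2\sum_{j\ge1}\nu\big(j^2/(510\alpha)\big)$. Then*
$$N(\alpha V)\le1+S(\alpha)+17\alpha J.\tag{3}$$
*Moreover, $N_0(\alpha V)\le1+S(\alpha)$ and $N_\perp(\alpha V)\le17\alpha J$.*

**Proof.** Replacing $V$ by $\alpha V$, we may take $\alpha=1$. We shall find at most $1+S(1)+17J$ homogeneous linear conditions on $u$ that force
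$$\int V|u|^2dx\le\int|\nabla u|^2dx.\tag{4}$$
This gives (3), because any subspace of larger dimension contains a nonzero function satisfying all the conditions.

**Step 1: the partition.** Starting at $0$ and moving to the right, cut off consecutive closed intervals $I$ with
$$|I|\int_IG=\frac1{34}.\tag{5}$$
The function $b\mapsto(b-a)\int_a^bG$ is continuous and vanishes at $b=a$. It is unbounded unless $G=0$ a.e. on $(a,\infty)$, and in that case we stop. Do the same to the left of $0$.

All lengths are at least $1/(34J)$, so the intervals do not accumulate, and $G=0$ a.e. outside their union. Let $a_I$ denote the endpoint of $I$ nearer to $0$.

For $w\in H^1(I)$, Cauchy–Schwarz gives
$$\max_I|w|^2\le\Big(\min_I|w|+\int_I|w'|\Big)^2\le2\min_I|w|^2+2|I|\int_I|w'|^2.$$
Multiplying by $17\int_IG=1/(2|I|)$, we obtain
$$17\int_IG|w|^2\le\int_I|w'|^2+\frac1{|I|}\min_I|w|^2.\tag{6}$$

**Step 2: the conditions.** Put
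$$\mu_m(t)=|m|\quad(m\ne0),\qquad \mu_0(t)=\frac1{2|t|}.$$
Call a pair $(I,m)$ *bad* if $4|I|\mu_m(t)<1$ for some $t\in I$. Impose the conditions
$$w_0(0)=0,\qquad w_m(a_I)=0\quad\text{for every bad pair }(I,m).\tag{7}$$

For every $m$ we then have $\int\mu_m^2|w_m|^2\le\mathcal E_m[w_m]$. This is trivial for $m\neq0$. For $m=0$ it is Hardy's inequality [HLP, Theorem 327], which says that $\int|w|^2/(4t^2)\,dt\le\int|w'|^2dt$ for locally absolutely continuous $w$ with $w(0)=0$.

Apply (6) to $w_m$. If $(I,m)$ is bad, the last term vanishes. Otherwise it is at most
$$\frac1{|I|^2}\int_I|w_m|^2\le16\int_I\mu_m^2|w_m|^2.$$
Summing over $I$ gives
$$17\int G|w_m|^2\le\int|w_m'|^2+16\int\mu_m^2|w_m|^2\le17\,\mathcal E_m[w_m].$$
By (2), summing over $m$ gives (4).

**Step 3: counting the bad pairs.** For $m\ne0$, the pair $(I,m)$ is bad exactly when $|m|<1/(4|I|)$. Each $I$ therefore lies in at most $1/(2|I|)=17\int_IG$ such pairs. Their total number is at most $17J$.

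The pair $(I,0)$ is bad exactly when $2|I|<|a_I|+|I|$, that is, when $|I|<|a_I|$. Let $n_k$ be the number of such intervals with $a_I\in E_k$. They lie in $(E_k\cup E_{k+1})\cap(-2e^k,2e^k)$. Summing over them and using (5), Cauchy–Schwarz and (1), we get
$$\frac{n_k^2}{34}=\bigg(\sum_I\Big(|I|\int_IG\Big)^{1/2}\bigg)^2\le\Big(\sum_I|I|\Big)\Big(\sum_I\int_IG\Big)\le4e^k\big(e^{1-k}\zeta_k+e^{-k}\zeta_{k+1}\big).$$
Since $34\cdot4(e+1)<510$, the inequality $n_k\ge j\ge1$ forces $\zeta_k$ or $\zeta_{k+1}$ to exceed $j^2/510$. Hence
$$\sum_{k\ge0}n_k=\sum_{j\ge1}\#\{k:n_k\ge j\}\le2\sum_{j\ge1}\nu(j^2/510)=S(1).$$

This proves (3). For $N_0$ only the conditions with $m=0$ are needed, and for $N_\perp$ only those with $m\ne0$. ∎

## 3. The lower bound

**Proposition 3.** *For every $\alpha>0$,*
$$\nu(10/\alpha)\le1+3N_0(\alpha V)\le1+3N(\alpha V).\tag{8}$$
*If $N(\alpha V)<\infty$, then every $\zeta_k$ is finite.*

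**Proof.** Again take $\alpha=1$. For $k\ge1$, let $\varphi_k$ be the continuous even function that equals $1$ on $E_k$, vanishes outside $\{e^{k-2}<|t|<e^{k+1}\}$, and is affine on the four remaining intervals. If $\zeta_k>10$, then
$$\int|\varphi_k'|^2=\frac{2(e^2+1)}{e-1}\,e^{-k}<10e^{-k}<e^{-k}\zeta_k\le\int G\varphi_k^2.$$
The sets $\{\varphi_k\ne0\}$ are disjoint when $k$ runs over one residue class modulo $3$. Testing with the radial functions $\varphi_k(\ln|x|)$ shows that each class contains at most $N_0(V)$ indices $k\ge1$ with $\zeta_k>10$. This proves (8).

If some $\zeta_k$ is infinite, choose $\varphi\in C_c^\infty(\mathbb R)$ equal to $1$ on $E_k$. Every nonzero finite sum $u=\varphi(t)\sum c_me^{im\theta}$ then has $\int V|u|^2=\infty$. Hence $N(V)=\infty$. ∎

## 4. Proof of Theorem 1

Suppose that $\|\zeta\|_{1,\infty}<\infty$. Then
$$S(\alpha)\le1020\,\alpha\|\zeta\|_{1,\infty}\sum_{j\ge1}j^{-2}=170\pi^2\alpha\|\zeta\|_{1,\infty}.$$
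The estimate follows from (3) and (1), because $170\pi^2+17e^2/(e-1)<1800$.

Conversely, suppose that $N(\alpha V)=O(\alpha)$. By (8), $s\nu(s)$ is bounded on some interval $(0,s_0]$. Thus only finitely many $\zeta_k$ exceed $s_0$, and these are finite by Proposition 3. So $s\nu(s)$ is also bounded for $s>s_0$. Hence $\|\zeta\|_{1,\infty}<\infty$, and $V\in L^1$ by (1). ∎

## 5. The operator is well defined

For completeness, we check that $\|\zeta\|_{1,\infty}<\infty$ makes $V$ form-bounded with respect to $-\Delta$, with relative bound zero.

Fix $\alpha>0$. The conditions (7) for $\alpha V$ define a closed subspace $Y\subset H^1$ of finite codimension. By density, $Y$ has a complement contained in $C_c^\infty(\mathbb R^2)$. Let $P$ be the bounded finite-rank projection onto this complement along $Y$. Applying (4) for $\alpha V$ to $u-Pu$, and using $V\in L^1$ for $Pu$, gives
$$\|V^{1/2}u\|_2\le\alpha^{-1/2}\|\nabla u\|_2+C_\alpha\|Pu\|_{H^1}.$$

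The finitely many functionals defining $P$ can be approximated in $H^{-1}$ by elements of $L^2$. Hence, for every $\delta>0$,
$$\|Pu\|_{H^1}\le\delta\|u\|_{H^1}+C_{\alpha,\delta}\|u\|_2.$$
Taking $\alpha$ large and then $\delta$ small proves the claim. So for every coupling constant the form of $-\Delta-\alpha V$ is finite, closed and bounded below on $H^1$.

## 6. The Weyl law

The same two propositions give the asymptotic results [LS, Theorems 1.2 and 5.1]. Put
$$D=\limsup_{s\to0}s\nu(s).$$

**Theorem 4.** *If $\|\zeta\|_{1,\infty}<\infty$, then*
$$N(\alpha V)=\tfrac12\alpha J+N_0(\alpha V)+o(\alpha)\qquad(\alpha\to\infty),\tag{9}$$
$$\frac D{30}\le\limsup_{\alpha\to\infty}\frac{N_0(\alpha V)}\alpha\le170\pi^2D.\tag{10}$$
*Consequently, the Weyl law $\lim_{\alpha\to\infty}\alpha^{-1}N(\alpha V)=J/2<\infty$ holds if and only if $\|\zeta\|_{1,\infty}<\infty$ and $D=0$.*

**Proof.** The last assertion follows from (9), (10) and Theorem 1.

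The lower bound in (10) follows from (8). For the upper bound, use $N_0(\alpha V)\le1+S(\alpha)$. The $j$-th term of $S(\alpha)/\alpha$ is at most $1020\|\zeta\|_{1,\infty}/j^2$, and its upper limit is $1020D/j^2$. The reverse Fatou lemma gives the bound.

To prove (9), recall a fact of linear algebra. A Hermitian form of finite negative index is nonnegative on the form-orthogonal complement of a maximal negative subspace. Its index is therefore the least number of linear conditions that make it nonnegative.

All potentials used below have $\|\zeta\|_{1,\infty}<\infty$, so their forms are finite and of finite index. The fact above and (2) give $N=N_0+N_\perp$. Imposing two sets of conditions together also gives
$$N_\perp(W)\le N_\perp\Big(\frac{W_1}{1-\varepsilon}\Big)+N_\perp\Big(\frac{W_2}\varepsilon\Big)\qquad\text{if }W\le W_1+W_2,\ \ 0<\varepsilon<1.\tag{11}$$
It remains to show that $N_\perp(\alpha V)/\alpha\to J/2$.

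*Step functions.* Suppose that $G$ equals a constant $g_p\ge0$ on each of finitely many disjoint intervals $(t_p,t_p+l_p)$, and vanishes elsewhere. Modes with $m^2\ge\alpha\max_p g_p$ contribute nonnegatively to the form. Require the other $w_m$ to vanish at all the endpoints. These are $O(\sqrt\alpha)$ conditions, so they change the index by $O(\sqrt\alpha)$.

For these modes, the form is nonnegative outside the intervals. On the $p$-th interval it is diagonal in the basis $\sin(\pi n(t-t_p)/l_p)$, $n\ge1$. Hence
$$N_\perp(\alpha V)=\sum_p\#\Big\{(n,m):n\ge1,\ m\ne0,\ \frac{\pi^2n^2}{l_p^2}+m^2<\alpha g_p\Big\}+O(\sqrt\alpha).$$
The $p$-th half-ellipse has area $\alpha g_pl_p/2$ and perimeter $O(\sqrt\alpha)$. Counting its lattice points gives $N_\perp(\alpha V)=\alpha J/2+O(\sqrt\alpha)$.

*General $G$.* Choose such a step function $\widetilde G\ge0$ with $\int|G-\widetilde G|\le\varepsilon^2$, and let $\widetilde V$ be the corresponding potential. Apply (11) twice with $W_2=\alpha|V-\widetilde V|$. Proposition 2 gives $N_\perp(W_2/\varepsilon)\le17\alpha\varepsilon$, so
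$$N_\perp\big((1-\varepsilon)\alpha\widetilde V\big)-17\alpha\varepsilon\le N_\perp(\alpha V)\le N_\perp\Big(\frac{\alpha\widetilde V}{1-\varepsilon}\Big)+17\alpha\varepsilon.$$
Divide by $\alpha$, let $\alpha\to\infty$, and then let $\varepsilon\to0$. ∎
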